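\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\setlist[enumerate]{label=(\roman*),noitemsep}

\newcommand{\ka}{\kappa}
\newcommand{\KA}{\mathfrak{K}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\SITE}{\mathrm{SITE}_{\kappa}}
\newcommand{\EX}{\mathrm{EX}_{\kappa}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\toto}{\rightrightarrows}

\title{Exact completions and initial models}
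\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short, elementary proof of Shulman's theorem that $\ka$-ary
  exact categories are reflective in the 2-category of $\ka$-ary sites.
  It applies to every arity class $\ka$, and to large sites as well as
  small ones.

  A functor from a $\ka$-ary site to a $\ka$-ary exact category is a
  morphism of sites precisely when certain canonical arrows are
  invertible.  The completion can therefore be found in the same way as
  a free algebra, as a generated subobject of a product.  Its universal
  property on 2-cells follows by mapping it into an inserter.  The proof
  uses no allegories, congruences or sheaves.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

The purpose of this paper is to reprove a theorem of
Shulman~\cite{Shu12} which accounts simultaneously for the following
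constructions.
\begin{enumerate}
\item The exact category freely generated by a category with finite
  limits, or with weak ones~\cite{CM82,CV98,HT96}.
\item The universal way of making a regular category
  exact~\cite{FS90,Lac99}.
\item The universal way of making a coherent category into a
  pretopos~\cite{FS90,Joh02}.
\item The passage from a small site to its topos of sheaves.
\end{enumerate}
Each input is a \emph{$\ka$-ary site} for a suitable $\ka$: its covers
have size in $\ka$, and so do suitable families of cones that stand in
for finite limits.  Each output is a \emph{$\ka$-ary exact category},
that is, a Barr-exact category whose $\ka$-ary coproducts exist and are
disjoint and universal.  These carry a canonical topology, and so form a
full sub-2-category $\EX$ of the 2-category $\SITE$ of $\ka$-ary sites.
Precise definitions are in \S\ref{sec:prelim}.

\begin{thm}[Shulman]\label{thm:main}
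  For every arity class $\ka$, the inclusion $\EX\hookrightarrow\SITE$
  has a left biadjoint.  That is, each $\ka$-ary site $\bC$ admits a
  morphism of sites $y\colon\bC\to\bE$, with $\bE$ $\ka$-ary exact, such
  that
  \[ (-\circ y)\colon \SITE(\bE,\bD)\longrightarrow\SITE(\bC,\bD) \]
  is an equivalence of categories for all $\ka$-ary exact $\bD$.
\end{thm}

Earlier work on results of this kind follows three main routes.
\begin{enumerate}[label=(\alph*)]
\item One can pass through a calculus of relations.  Shulman,
  extending~\cite{FS90}, identifies $\ka$-ary sites with certain framed
  allegories and then applies an enriched cocompletion.  His is the only
  earlier proof of the full theorem that we know.
\item One can look for the completion among sheaves or presheaves, as
  in~\cite{HT96,Lac99,GL12,Ten23,Ste23}.  The central task is then to
  show that a Kan extension is left exact, which calls for Diaconescu's
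  theorem or a relative of it.
\item One can appeal to general existence theorems for categories with
  structure, based on 2-monads~\cite{BKP89} or on accessibility and
  biadjoint functor theorems~\cite{Bou21,BLV23,DO22}.  Gambino and
  Tendas~\cite{GT26} treat regular and exact categories, among others,
  by the latter method.
\end{enumerate}

Our proof is closest in spirit to (c), but needs none of its machinery.
It has three steps.
\begin{enumerate}[label=(\arabic*)]
\item Both the exactness of a category and the property of being a
  morphism of sites into it amount to the invertibility of canonical
  arrows.  Hence both are detected by conservative exact functors.
\item By (1), exact categories under $\bC$ with \emph{chosen} limits and
  colimits are closed under products and subalgebras.  So there is an
  initial one, $\bE$.
\item By (1) again, the inserter of two exact functors out of $\bE$ is
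  exact.  Initiality applied to it extends natural transformations
  uniquely from $\bC$ to $\bE$.
\end{enumerate}

These devices are all old.  The criterion for morphisms of sites in (1)
is a form of one in~\cite[\S4]{Shu12}, and generalizes the left covering
functors of~\cite{CV98}.  Step (2) is the argument of Freyd's adjoint
functor theorem~\cite[V.6--7]{ML98}.  The use of 2-dimensional limits to
pass from strict to non-strict morphisms, as in (3), goes back
to~\cite{BKP89}; see~\cite[Prop.~1.22]{FLS26} for a recent instance
concerning the free topos.  Our contribution is to observe that together
they prove Theorem~\ref{thm:main}.  We prove everything we need, apart
from the first properties of regular categories.

The argument gives existence and the universal property, but no formula
for the morphisms of $\bE$.  The explicit descriptions in~\cite{Shu12}
by relations and by anafunctors are further results, which we do not
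reprove.

\subsection{Organization}

We recall the definitions in \S\ref{sec:prelim}.  Steps (1), (2) and (3)
occupy \S\ref{sec:morphisms}, \S\ref{sec:marked} and
\S\ref{sec:reflection} respectively.  In \S\ref{sec:examples}, which is
not part of the proof, we compare $\bE$ with the constructions listed
above.

\subsection{Foundational remarks}

We work in ZFC with Grothendieck universes $\mathbb U_1\in\mathbb U_2$,
whose members are called \emph{small} and \emph{moderate} as
in~\cite{Shu12}.  The least cardinal that is not small is written $\KA$;
the proof uses only that it is infinite and regular.  The objects of
$\SITE$, and the completion $\bE$, are moderate but need not be locally
small.  The targets $\bD$ may in fact be of any size.

\section{Preliminary definitions}\label{sec:prelim}

The notions in this section are those of~\cite{Shu12}.

\subsection{Arities}

An \textbf{arity class} is a set $\ka$ of small cardinals containing
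$1$, such that a sum indexed by a member of $\ka$ lies in $\ka$ if and
only if all its summands do.  Examples are $\{1\}$, $\{0,1\}$, and the
cardinals below a given regular cardinal $\le\KA$.  If $\ka$ has a
member greater than $1$, then $0\in\ka$.  We fix $\ka$, and call a family
\textbf{$\ka$-ary} if its index set has cardinality in $\ka$.

\subsection{Sites}

A cone $S$ with vertex $s$ restricts along $h\colon v\to s$ to a cone
$Sh$, and along a family $Q$ of morphisms into $s$ to a family of cones
$SQ$.  One family of cones over a diagram \textbf{refines} another if
each member of the first is a restriction of a member of the second.
Morphisms into an object count as cones over that object.

\begin{defn}
  A \textbf{$\ka$-ary site} is a category with a class of $\ka$-ary
  families $(p_i\colon v_i\to u)$, called \textbf{covers} of $u$,
  subject to the following axioms.
  \begin{enumerate}[label=(T\arabic*),leftmargin=3.2em]
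  \item Each identity morphism is a cover.
  \item If $P$ covers $u$ and $h\colon x\to u$, then $hQ$ refines $P$
    for some cover $Q$ of $x$.
  \item If $(p_i\colon v_i\to u)$ is a cover and $Q_i$ covers $v_i$ for
    each $i$, then the families $p_iQ_i$ together cover $u$.
  \item A $\ka$-ary family into $u$ that is refined by a cover is a
    cover.
  \item Each finite diagram has a \textbf{local $\ka$-prelimit}: a
    $\ka$-ary family of cones through which every cone factors locally.
  \end{enumerate}
  Here a cone $S$ \textbf{factors locally} through a family $T$ if $SQ$
  refines $T$ for some cover $Q$ of the vertex of $S$.
\end{defn}

By (T1), a limit cone is a local $\ka$-prelimit.  By (T2), a cover of
$u$ is a local $\ka$-prelimit of the one-object diagram $u$.

\begin{defn}
  A functor $f\colon\bC\to\bD$ between sites is \textbf{covering-flat}
  if, for each finite diagram $g$ in $\bC$, each cone over $fg$ factors
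  locally through $f(T)$ for some family $T$ of cones over $g$.  It is a
  \textbf{morphism of sites} if it also preserves covers.  These are the
  1-cells of $\SITE$, and the 2-cells are all natural transformations.
\end{defn}

\subsection{Exact categories}

By the \textbf{basic constructions} we mean finite limits, $\ka$-ary
coproducts, and quotients (coequalizers) of equivalence relations.  A
functor between categories that have them is \textbf{exact} if it
preserves them.  Note that a functor preserving finite limits preserves
equivalence relations.

\begin{defn}
  A category is \textbf{$\ka$-ary exact} if it has the basic
  constructions and satisfies the following, where $x=\sum_i x_i$ in
  (E3) and (E4) is any $\ka$-ary coproduct.
  \begin{enumerate}[label=(E\arabic*),leftmargin=3.2em]
  \item For each equivalence relation $r\toto x$, the map
    $r\to x\times_{x/r}x$ is invertible.
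  \item Regular epimorphisms are stable under pullback.
  \item For each $z\to x$, the map $\sum_i (x_i\times_x z)\to z$ is
    invertible.
  \item The maps $x_i\to x_i\times_x x_i$, and $0\to x_i\times_x x_j$
    for $i\ne j$, are invertible.
  \end{enumerate}
\end{defn}

Such a category is regular.  Hence regular epimorphisms compose, and $q$
is one whenever some composite $qh$ is~\cite[A1.3]{Joh02}.

A family $(p_i\colon v_i\to u)$ is \textbf{effective-epic} if every
family $(q_i\colon v_i\to z)$ such that $q_i$ and $q_j$ agree on
$v_i\times_u v_j$, for all $i$ and $j$, has the form $(hp_i)$ for a
unique $h\colon u\to z$.  We always give a $\ka$-ary exact category its
\textbf{$\ka$-canonical topology}, whose covers form the largest class
of $\ka$-ary effective-epic families satisfying (T2).

\section{Morphisms into exact categories}\label{sec:morphisms}

Throughout this section $\bC$ is a $\ka$-ary site and $\bD$ is a
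$\ka$-ary exact category.  We begin by identifying the covers of $\bD$.

\begin{lem}\label{lem:covers}
  A $\ka$-ary family $(p_i\colon v_i\to u)$ in $\bD$ is a cover if and
  only if the induced map $p\colon\sum_i v_i\to u$ is a regular
  epimorphism.  These covers make $\bD$ a $\ka$-ary site.
\end{lem}
\begin{proof}
  By (E3), the kernel pair of $p$ is $\sum_{i,j}v_i\times_u v_j$.  So
  the family is effective-epic exactly when $p$ is the coequalizer of its
  kernel pair, that is, a regular epimorphism.  By (E2) and (E3) such
  families are stable under pullback, so they satisfy (T2) and are all
  covers.  Axiom (T1) is clear, (T3) holds because regular epimorphisms
  are closed under coproducts and composition, and (T4) is the
  cancellation property recalled above.  Limits give (T5).
\end{proof}

Let $f\colon\bC\to\bD$ be a functor and $g$ a finite diagram in $\bC$.
A cone $S$ over $g$ with vertex $s$ induces a morphism
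$\widehat S\colon fs\to\lim fg$.  We use the same notation for families
of cones.

\begin{prop}\label{prop:criterion}
  A functor $f\colon\bC\to\bD$ is a morphism of sites if and only if
  $\widehat T$ covers $\lim fg$ for every finite diagram $g$ in $\bC$
  and every local $\ka$-prelimit $T$ of $g$.
\end{prop}
\begin{proof}
  Let $f$ be a morphism of sites.  Covering-flatness, applied to the
  limit cone of $fg$, gives a cover $(p_k\colon v_k\to\lim fg)$ with
  $p_k=\widehat{S_k}\,h_k$ for some cones $S_k$ over $g$ and some
  morphisms $h_k$.  Choose covers $Q_k$ in $\bC$ such that $S_kQ_k$
  refines $T$.  Since $f(Q_k)$ is a cover, (T2) gives a cover $R_k$ of
  $v_k$ such that $h_kR_k$ refines $f(Q_k)$.  Then $p_kR_k$ refines
  $\widehat T$, so $\widehat T$ is a cover by (T3) and (T4).

  Conversely, the condition for one-object diagrams says that $f$
  preserves covers.  For a general finite $g$, choose $T$ by (T5).  A
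  cone over $fg$ is a morphism into $\lim fg$, and (T2) applied to this
  morphism and the cover $\widehat T$ shows that the cone factors
  locally through $f(T)$.
\end{proof}

The next argument is that of~\cite[1.829]{FS90}
and~\cite[Prop.~20]{CV98}; see also~\cite[\S4]{Shu12}.

\begin{cor}\label{cor:lex}
  If $\bC$ has finite limits, then $f\colon\bC\to\bD$ is a morphism of
  sites if and only if it preserves finite limits and covers.
\end{cor}
\begin{proof}
  If $f$ preserves finite limits, then every cone over $fg$ factors
  through $f(\lim g)$, so $f$ is covering-flat.

  Conversely, let $f$ be a morphism of sites.  By
  Proposition~\ref{prop:criterion}, the comparison
  $c_g\colon f(\lim g)\to\lim fg$ is a regular epimorphism for every
  finite $g$.  Put $x=\lim g$.  Let $g'$ be the diagram consisting of
  the objects of $g$, two copies of $x$, and the limit projections out
  of each copy.  The projections are jointly monic, so $\lim g'=x$.
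  Moreover $\lim fg'$ is the kernel pair of $c_g$, and $c_{g'}$ is its
  diagonal.  As this diagonal is epic, $c_g$ is monic, and hence
  invertible.
\end{proof}

\begin{cor}\label{cor:exact}
  A functor between $\ka$-ary exact categories is a morphism of sites if
  and only if it is exact.
\end{cor}
\begin{proof}
  An exact functor preserves regular epimorphisms, since these are the
  quotients of their kernel pairs.  So it preserves covers by
  Lemma~\ref{lem:covers}, and Corollary~\ref{cor:lex} applies.

  Conversely, let $F$ preserve finite limits and covers.  The quotient
  $q$ of an equivalence relation $r$ is a regular epimorphism with
  kernel pair $r$.  Hence $Fq$ is a regular epimorphism with kernel pair
  $Fr$, and so is its quotient.  The injections of a coproduct
  $x=\sum_i x_i$ form a cover, so the family $(Fx_i\to Fx)$ is
  effective-epic.  Its members are monic by (E4).  For $i\neq j$ the
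  object $Fx_i\times_{Fx}Fx_j\cong F0$ is covered by the empty family,
  and so is initial.  Thus every family $(Fx_i\to z)$ satisfies the
  compatibility condition, and $Fx$ is the coproduct of the $Fx_i$.
\end{proof}

The following lemma will be applied three times: to subcategories, to
products, and to inserters.

\begin{lem}\label{lem:detect}
  Let $\bA$ have the basic constructions, and let $U_k\colon\bA\to\bD_k$
  be exact functors to $\ka$-ary exact categories which jointly reflect
  isomorphisms.  Then:
  \begin{enumerate}
  \item A parallel pair in $\bA$ is an equivalence relation if its image
    under every $U_k$ is one.
  \item $\bA$ is $\ka$-ary exact.
  \item A functor $f\colon\bC\to\bA$ is a morphism of sites if and only
    if every $U_kf$ is one.
  \end{enumerate}
\end{lem}
\begin{proof}
  An arrow built from the basic constructions is sent by $U_k$, up to
  isomorphism, to the arrow built in the same way in $\bD_k$.  So any
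  property asserting that such arrows are invertible holds in $\bA$
  exactly when it holds in every $\bD_k$.

  A map is monic when its diagonal is invertible, and a map factors
  through a monomorphism $m$ when the pullback of $m$ along it is
  invertible.  Being an equivalence relation is a conjunction of such
  conditions, which gives (i).

  A map $e\colon x\to u$ is a regular epimorphism exactly when
  $x/(x\times_u x)\to u$ is invertible, hence exactly when every $U_ke$
  is a regular epimorphism.  This gives (E2) for $\bA$.  The other three
  axioms already have the required form, so (ii) holds.

  It now follows from Lemma~\ref{lem:covers} that a $\ka$-ary family in
  $\bA$ is a cover exactly when all its images are.  Since $U_k$
  preserves $\lim fg$, Proposition~\ref{prop:criterion} gives (iii).
\end{proof}

\section{Marked exact categories}\label{sec:marked}

We now treat the basic constructions as algebraic operations.  In making
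choices, we take the shapes of finite diagrams from a fixed countable set
containing one finite category of each isomorphism type, and we index
coproducts by the cardinals in $\ka$.  Fix a $\ka$-ary site $\bC$.

\begin{defn}
  A \textbf{marking} of a category with the basic constructions is a
  choice of a limit cone for each finite diagram, a coproduct cocone for
  each $\ka$-ary family of objects, and a quotient for each equivalence
  relation.  An exact functor between marked categories is
  \textbf{strict} if it sends chosen cones and cocones to chosen ones.

  A \textbf{model} of $\bC$ is a marked $\ka$-ary exact category $\bD$
  with a morphism of sites $f\colon\bC\to\bD$.  A \textbf{map of models}
  $(\bD,f)\to(\bD',f')$ is a strict functor $F$ with $Ff=f'$.
\end{defn}

\begin{defn}
  A subcategory $\bA$ of a marked category $\bD$, not necessarily full,
  is \textbf{closed} if it contains:
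  \begin{enumerate}[label=(\alph*)]
  \item the chosen limit cone of each finite diagram in $\bA$, the
    chosen coproduct cocone of each $\ka$-ary family of objects of $\bA$,
    and the chosen quotient of each pair in $\bA$ that is an equivalence
    relation in $\bD$;
  \item the factorization through any of these of a cone or cocone that
    lies in $\bA$; and
  \item the inverse of each morphism of $\bA$ that is invertible in
    $\bD$.
  \end{enumerate}
\end{defn}

Let $|\bC|$ be the number of morphisms of $\bC$.  Fix a moderate cardinal
$\lambda\ge|\bC|+\KA$ with $\lambda^\mu=\lambda$ for all small $\mu>0$;
for instance, $\lambda=2^{|\bC|+\KA}$.

\begin{lem}\label{lem:generated}
  For any model $(\bD,f)$, there is a least closed subcategory
  $\langle f\rangle\subseteq\bD$ containing the image of $f$, and it has
  at most $\lambda$ morphisms.  With the inherited marking it is a
  model, and its inclusion is a map of models.
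\end{lem}
\begin{proof}
  Identify objects with their identity morphisms.  Being a closed
  subcategory then means being closed under at most $\KA$ partial
  operations: domain, codomain, composition, and those of (a)--(c).  Each
  takes a small family of morphisms and returns a small set of
  morphisms.  Starting from the image of $f$, apply all the operations
  $\KA$ times, taking unions at limit stages.  The result is closed
  because $\KA$ is regular, and it is clearly least.  By the choice of
  $\lambda$, every stage has at most $\lambda$ elements.

  By (a) and (b), the chosen limit cones are limits in
  $\langle f\rangle$.  So the inclusion preserves finite limits, and
  hence equivalence relations.  By (a) and (b) again, the chosen
  coproducts and quotients supply the remaining basic constructions.
  Thus the inclusion is strict, and by (c) it reflects isomorphisms.
  Now apply Lemma~\ref{lem:detect}.
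\end{proof}

\begin{prop}\label{prop:initial}
  There is an initial model $(\bE,y)$ of $\bC$, and it has at most
  $\lambda$ morphisms.
\end{prop}
\begin{proof}
  Let $(\bD_k,f_k)$ range over the moderate set of all models whose
  objects and morphisms are elements of $\lambda$.  The product
  $\bP=\prod_k\bD_k$ has the basic constructions, which we compute and
  mark componentwise.  Its projections are strict and jointly reflect
  isomorphisms.  By Lemma~\ref{lem:detect}, the functor
  $y=(f_k)\colon\bC\to\bP$ makes $\bP$ a model.  Let
  $\bE=\langle y\rangle\subseteq\bP$.

  For any model $(\bD,f)$, Lemma~\ref{lem:generated} shows that
  $\langle f\rangle$ is isomorphic as a model to some $\bD_k$.  This
  gives a map of models
  \[ \bE\hookrightarrow\bP\longrightarrow\bD_k\cong\langle f\rangle
     \hookrightarrow\bD. \]

  Suppose $F,F'\colon\bE\to\bD$ are two maps of models.  The subcategory
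  $\bA\subseteq\bE$ on which they agree contains the image of $y$, so it
  is enough to show that $\bA$ is closed in $\bP$.  Everything that
  (a)--(c) require of $\bA$ lies in $\bE$, so we need only check that $F$
  and $F'$ agree on it.  For (a) this is strictness; note that a pair in
  $\bA$ which is an equivalence relation in $\bP$ is one in $\bE$, by
  Lemma~\ref{lem:detect}(i).  For (b) and (c) it follows from the
  uniqueness of factorizations and of inverses in $\bD$.  Hence
  $\bA=\bE$, and $F=F'$.
\end{proof}

In particular, $\bE$ is moderate.  When $|\bC|\le\KA$ and $\KA$ is
inaccessible we may take $\lambda=\KA$, so that a class-sized site has a
class-sized completion.

\section{The reflection}\label{sec:reflection}

Initiality concerns only strict functors, and does not mention natural
transformations.  Nevertheless, it implies the whole of
Theorem~\ref{thm:main}.

\begin{thm}\label{thm:reflection}
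  Let $(\bE,y)$ be the initial model of a $\ka$-ary site $\bC$.  For
  every $\ka$-ary exact category $\bD$, the functor
  \[ (-\circ y)\colon \SITE(\bE,\bD)\longrightarrow\SITE(\bC,\bD) \]
  is surjective on objects and fully faithful.
\end{thm}
\begin{proof}
  By Corollary~\ref{cor:exact}, the objects of $\SITE(\bE,\bD)$ are the
  exact functors.  Given a morphism of sites $f\colon\bC\to\bD$, choose
  any marking of $\bD$.  Initiality then provides an exact $F$ with
  $Fy=f$.

  Now let $G,H\colon\bE\to\bD$ be exact, and let $\alpha\colon Gy\to Hy$
  be a natural transformation.  We must show that $\alpha=\beta y$ for a
  unique $\beta\colon G\to H$.  Let $\bI$ be the \emph{inserter} of $G$
  and $H$.  Its objects are pairs $(e,a)$ with $e\in\bE$ and
  $a\colon Ge\to He$, and a morphism $(e,a)\to(e',a')$ is a morphism
  $h\colon e\to e'$ with $Hh\circ a=a'\circ Gh$.  The forgetful functor
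  $U\colon\bI\to\bE$ is faithful and reflects isomorphisms.  Natural
  transformations $\beta\colon G\to H$ correspond to sections $S$ of
  $U$, by $Se=(e,\beta_e)$.  Similarly $\alpha$ corresponds to a functor
  $y'\colon\bC\to\bI$ with $Uy'=y$, and $\beta y=\alpha$ if and only if
  $Sy=y'$.

  We claim that the chosen cones and cocones of $\bE$ lift uniquely to
  $\bI$, and that the lifts are limits and colimits.  Let $(e_j,a_j)$ be
  a finite diagram in $\bI$, and $(\pi_j\colon e\to e_j)$ the chosen
  limit of its image.  Since $H$ preserves this limit, there is exactly
  one $a\colon Ge\to He$ with
  \[ H\pi_j\circ a=a_j\circ G\pi_j\qquad\text{for all }j. \]
  This is the unique lift.  Any cone in $\bI$, with vertex $(z,b)$ say,
  induces a morphism $h\colon z\to e$ in $\bE$.  We have
  $Hh\circ b=a\circ Gh$, because the two sides agree after composition
  with each $H\pi_j$.  So the lift is a limit.  In particular $U$
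  preserves finite limits, and hence equivalence relations.  The dual
  argument now applies to coproducts and quotients, since $G$ preserves
  them.  This proves the claim.

  Mark $\bI$ with these lifts.  Then $U$ is strict, and by uniqueness of
  the lifts so is every section of $U$.  By Lemma~\ref{lem:detect},
  $(\bI,y')$ is a model, and $U$ is a map of models.  Consequently the
  transformations $\beta$ with $\beta y=\alpha$ correspond to the maps of
  models $S\colon\bE\to\bI$ with $US=1$.  By initiality there is exactly
  one map of models $S\colon\bE\to\bI$, and it satisfies $US=1$ because
  $US$ is an endomorphism of the initial model.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{rmk}
  Axiom (T5) for $\bC$ was used only in Proposition~\ref{prop:criterion}.
  Covering-flatness asks for \emph{some} family of cones, which might
  depend on the functor.  A local $\ka$-prelimit is one family that
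  serves for all morphisms of sites, and this is why they pass to
  products and closed subcategories.
\end{rmk}

\section{Examples and sheaves}\label{sec:examples}

Reflections are unique up to equivalence, so $\bE$ is the $\ka$-ary exact
completion of~\cite{Shu12}.  The classical universal properties can also
be read off directly from \S\ref{sec:morphisms}.

\begin{eg}
  Let $\ka=\{1\}$, let $\bC$ have weak finite limits, and take the split
  epimorphisms as covers.  Local prelimits are then weak limits.  By
  Proposition~\ref{prop:criterion}, exact functors out of $\bE$
  correspond to the left covering functors of~\cite{CV98}.  If $\bC$ has
  finite limits, these are the functors preserving them, by
  Corollary~\ref{cor:lex}.
\end{eg}

\begin{eg}
  Let $\bC$ be regular, with $\ka=\{1\}$ and the regular epimorphisms as
  covers.  By Corollary~\ref{cor:lex}, exact functors out of $\bE$
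  correspond to regular functors out of $\bC$.  In the same way, a
  coherent category with $\ka=\omega$ and its coherent topology yields
  its pretopos completion.
\end{eg}

For the comparison with sheaves we quote a result that played no part
above.  Write $\SH(\bA)$ for the category of sheaves of moderate sets on
a moderate site $\bA$, and call such a category a topos.  Diaconescu's
theorem~\cite[VII.7--9]{MM92} says that, for any topos $\bD$,
restriction along $\bA\to\SH(\bA)$ is an equivalence between
\begin{enumerate}
\item functors $\SH(\bA)\to\bD$ preserving finite limits and moderate
  colimits, and
\item covering-flat, cover-preserving functors $\bA\to\bD$, where all
  jointly epic families in $\bD$ count as covers.
\end{enumerate}

\begin{prop}
  $\bE$ is equivalent to the least replete full subcategory of
  $\SH(\bC)$ that contains the sheafified representables and is closed
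  under the basic constructions.
\end{prop}
\begin{proof}
  A topos $\bD$ is $\ka$-ary exact, and its $\ka$-canonical covers are
  the jointly epic $\ka$-ary families.  The proof of
  Proposition~\ref{prop:criterion} works unchanged if all jointly epic
  families in $\bD$ count as covers.  So for a $\ka$-ary site $\bA$, the
  functors in (ii) are the objects of $\SITE(\bA,\bD)$.

  Hence $y$ induces a functor $\SH(\bC)\to\SH(\bE)$ as in (i).  By
  Theorem~\ref{thm:reflection}, composition with it is an equivalence on
  such functors into any topos, so it is itself an equivalence.  The
  functor $\bE\to\SH(\bE)$ is fully faithful because the covers of $\bE$
  are effective-epic, and it is exact by Corollary~\ref{cor:exact}.
  Thus $\bE$ is equivalent to a subcategory of $\SH(\bC)$ of the stated
  kind.  It is the least one because $\bE=\langle y\rangle$.
\end{proof}

\begin{eg}
  Let $\bC$ be small and $\ka=\KA$.  The sheaves of small sets are
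  closed under the basic constructions.  Each is a quotient of a small
  coproduct $X$ of sheafified representables, by an equivalence relation
  that is the image in $X\times X$ of another such coproduct.  Since
  images are quotients of kernel pairs, $\bE$ is the usual topos of
  sheaves on $\bC$.
\end{eg}

\end{document}
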